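# Keyless Authentication for General Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study keyless authentication over an arbitrary finite memoryless channel. The adversary knows the message, observes the entire transmission through a noisy channel, and then chooses the channel states. For every channel outside a set of measure zero, a linear feasibility condition decides between two outcomes. Either one sequence of codes attains the non-adversarial capacity against every noisy observer, however small its noise, or every sufficiently clear observer forces the capacity to zero. Achievability comes from an explicit polynomial-time tag of sublinear length that can be appended to any code. Our definition of noise cannot be weakened. We also show that the authenticated capacity can lie strictly between zero and the non-adversarial capacity, which disproves a dichotomy stated in the literature. Finally, the same tag turns list decoding into unique decoding. This determines, for almost every arbitrarily varying channel, the capacity against a jammer whose observation noise tends to zero.

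## I. Introduction

A decoder that authenticates must recover the message when the channel is left alone, and must not accept a false message when the channel is attacked. Without a secret key, its only protection is what the adversary cannot do or cannot see. Graves, Beemer, Kliewer, Kosut and Yu [1] showed that very little of the latter is needed on the additive white Gaussian noise (AWGN) channel. Any noise in the adversary's observation makes the authenticated capacity equal to the ordinary capacity. Their proof uses the fact that an additive adversary cannot lower the variance of noise that it has not seen. On a general channel the adversary may well be able to make the output less noisy. We ask for which channels their conclusion survives.

Kosut and Kliewer [2] solved the general problem for an adversary who observes nothing. For a non-causal noisy observer, Bakshi and Kosut [3] and Bakshi et al. [4] give conditions for the capacity to be zero or positive, and [4] treats a binary additive channel in detail. An adversary who instead sees past outputs is studied in [5].

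Both [3] and [4] also state a dichotomy: a positive authenticated capacity always equals the non-adversarial capacity. This is false. Suppose each symbol consists of two bits, of which the first is delivered intact and the second can be overwritten, and suppose the adversary sees both. At any rate above one bit, the adversary can find another message whose encoding has the same first bits, and substitute it. The authenticated capacity is therefore one bit, while the non-adversarial capacity is two. We show that the dichotomy fails even when the adversary observes through a binary symmetric channel.

The argument for the dichotomy appends a tag based on identification codes [6] to a channel code. Such a tag rules out any one false message fixed in advance, but the adversary may choose the false message after looking at the tag. So the rate of keyless authentication over general channels is not settled by [3], [4].

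We construct a tag that withstands this choice. It gives the following results.

- For almost every channel, we determine whether authentication costs no rate against all noisy observers (Theorem 12). It costs none whenever an omniscient adversary cannot overwrite the channel, and on every additive channel over a finite abelian group.
- For every observer outside our class of noisy observers, this conclusion fails on some channel (Theorem 17).
- For almost every arbitrarily varying channel, we determine the capacity for error *correction* as the jammer's observation noise tends to zero (Theorem 18).

For context on the last result, the capacity against a perfect observer contains Shannon's zero-error problem as a special case [7]. For noisy observers, Sarwate [8] found the capacity with a shared key, and Dey, Jaggi and Langberg [9] obtained keyless capacity results for sufficiently noisy observers. Here there is no key, and the jammer may see far more clearly than the decoder.

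The idea is simplest in the following case. Suppose a function $g$ of the output has positive mean on input $0$ whatever the adversary does, and negative mean on input $1$ when there is no attack. Let each message name a collection of long disjoint blocks of coordinates. In each block the encoder sends a single $1$ at a random place, and $0$ elsewhere. The product of $g$ over such a block has negative mean.

A block named by a different message draws its coordinates from many true blocks. Even given the adversary's observation, those coordinates are independent and each is probably $0$. The product of $g$ over that block therefore has nonnegative mean. The adversary can change the size of this mean, but not its sign.

Modifying an arbitrary code by message-dependent artificial noise is the idea of [1]. Appending a short tag follows [2], [3], and pruning a list by authentication follows the keyed scheme of Langberg [10].

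Section II gives the model and Section III the results. Section IV discusses what remains open, and Section V concludes. Full proofs are in the appendices.

## II. Model and notation

### A. Notation

Random variables are uppercase, sets are script, and sequences are bold. Logarithms are natural. For a distribution $P$ and a function $f$, we write $Pf$ for the mean of $f$ under $P$, and $\|f\|=\max|f|$. The point mass at $x$ is $\delta_x$. Convex hull and relative interior are written $\operatorname{conv}$ and $\operatorname{relint}$.

### B. Model

The encoder uses private randomness to map a message $m\in\mathcal M$ to a sequence $\mathbf X$ over $\mathcal X$. The adversary receives $\mathbf V$, the output of a memoryless *observer* $U(v|x)$. It then chooses a state sequence $\mathbf S$ over $\mathcal S$ as an arbitrary function of $(\mathbf V,m)$, called an *attack*. Randomized attacks are mixtures of these. Given $(\mathbf X,\mathbf V,\mathbf S)$, the decoder's observation $\mathbf Y$ has law $\prod_iW(y_i|x_i,s_i)$.

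The state $\emptyset\in\mathcal S$ means that the adversary is idle. The other states, of which there is at least one, are *active*. An attack may use all states. Alphabets are finite, except that Theorem 9 and Corollary 11 allow standard Borel alphabets.

Write $W_{x,s}=W(\cdot|x,s)$ and $W_x=W_{x,\emptyset}$. Let $C_0$ be the Shannon capacity of the idle channel $x\mapsto W_x$, and put
$$\mathcal R_x=\operatorname{conv}\{W_{x,s}:s\in\mathcal S\},\qquad \mathcal A_x=\operatorname{conv}\{W_{x,s}:s\ne\emptyset\}.$$

**Definition 1 (Noisy observer).** The observer $U$ is *$K$-noisy* if $U(v|x)\le K\,U(v|x')$ for all $v,x,x'$. It is *noisy* if this holds for some finite $K$. Its *guessing error* is
$$e(U)=\min_{\hat x:\mathcal V\to\mathcal X}\ \max_x\ \Pr(\hat x(V)\ne x\mid X=x).$$

Thus an observer is noisy when no observation rules out an input. Its guessing error may be arbitrarily small.

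### C. Operational Parameters

**Definition 2 (Code).** A *code* $\mathcal H$ of length $n$ consists of an encoder and a decoder $\hat m:\mathcal Y^n\to\mathcal M\cup\{!\}$, where $!$ is an alarm. Its rate is $n^{-1}\log|\mathcal M|$. It has three error measures.

- The *error probability* $\varepsilon_{\mathcal H}$ is the maximum over $m$ of $\Pr(\hat m(\mathbf Y)\ne m)$ when all states are idle.
- The *false authentication probability* $\alpha_{\mathcal H}$ is the supremum over $m$ and attacks of $\Pr(\hat m(\mathbf Y)\notin\{m,!\})$.
- The *jamming error* $\varepsilon^*_{\mathcal H}$ is the supremum over $m$ and attacks of $\Pr(\hat m(\mathbf Y)\ne m)$.

A *list code* outputs a set of at most $\Lambda$ messages. For such a code, $\varepsilon$ and $\varepsilon^*$ refer to the event that $m$ is not listed. An ordinary code has $\Lambda=1$.

**Definition 3 (Capacities).** The *authenticated capacity* $c(W,U)$ is the supremum of rates achievable with $\varepsilon,\alpha\to0$. The *jamming capacity* $c_{\rm jam}(W,U)$ is the supremum of rates achievable with $\varepsilon^*\to0$. The capacity $c_{\rm list}(W,U)$ is defined like $c_{\rm jam}$, but with lists of size $e^{o(n)}$.

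**Remark 4.** The attacks in our converses are not given the message, and they succeed on average over a uniform message. The converses therefore also apply to the adversary of [3], [4], who is not told the message.

## III. Results

The tag has two ingredients. The first assigns blocks of coordinates to messages.

**Definition 5.** An *$(L,B,d)$-crossing code* on a finite set $\Omega$ assigns to each $m\in\mathcal M$ disjoint blocks $\Gamma_1(m),\dots,\Gamma_B(m)\subseteq\Omega$, each of size $L$, with the following property. For $m'\neq m$, all but at most $d$ blocks of $m'$ meet every block of $m$ in at most two points.

**Lemma 6.** *For every prime $p\ge L$ there is an $(L,\lfloor p/L\rfloor,\log|\mathcal M|/\log p)$-crossing code on $Lp$ coordinates. The blocks of a message can be computed in time polynomial in $p$ and $\log|\mathcal M|$.*

*Proof sketch.* The blocks are parabolas over $\mathbb F_p$. Their leading coefficients spell out a Reed–Solomon codeword, and their constant terms are chosen greedily to make them disjoint. See Appendix A. ∎

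The second ingredient generalizes the inputs $0,1$ and the function $g$ of the introduction.

**Definition 7.** Let $P_0,P_1$ be input distributions and let $g:\mathcal Y\to[-1,1]$. Put $g_j(v,s)=\mathbb E[W_{X,s}\,g\mid V=v]$, where $X\sim P_j$. For $\gamma>0$, the triple $(P_0,P_1,g)$ is a *$(\gamma,K)$-probe* if

1. $g_0(v,s)\ge\gamma$ for all $v,s$;
2. $\mathbb E\,g(Y)\le-\gamma$ when $X\sim P_1$ and the state is idle;
3. the law of $V$ under $P_1$ has a density $\ell$ with respect to its law under $P_0$, and $1/K\le\ell\le K$.

The probe is *robust* if also $g_1(v,s)\le-\gamma$ for all $v,s$.

**Code Modification 8.** Take a list code $\mathcal H$, a $(\gamma,K)$-probe, and an $(L,B,d)$-crossing code on $\Omega$.

The encoder first sends $m$ with $\mathcal H$. It then sends a tag indexed by $\Omega$, using fresh randomness. In each block $\Gamma_b(m)$ it marks one coordinate, uniformly and independently. It draws the marked symbols from $P_1$ and all other tag symbols from $P_0$, independently.

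The decoder runs the decoder of $\mathcal H$. A listed message $m'$ *passes* if
$$T_{m'}=\frac1B\sum_{b=1}^B\ \prod_{i\in\Gamma_b(m')}g(Y_i)\ \le\ -\frac{\gamma^L}{2}.$$
If exactly one listed message passes, the decoder outputs it. Otherwise it outputs $!$.

**Theorem 9.** *Suppose $L\ge4K^2/\gamma^2$ and $d\le\gamma^LB/4$, and put*
$$\beta=\exp\left(-\frac{\gamma^{2L}B}{32L^2}\right).$$
*Then Code Modification 8 yields a code $\mathcal J$ with*
$$\alpha_{\mathcal J}\le\Lambda\beta,\qquad \varepsilon_{\mathcal J}\le\varepsilon_{\mathcal H}+(\Lambda+1)\beta.$$
*If the probe is robust, then also $\varepsilon^*_{\mathcal J}\le\varepsilon^*_{\mathcal H}+(\Lambda+1)\beta$.*

*Proof sketch.* Condition on the adversary's observation. The true blocks remain independent, and each coordinate is marked with probability at most $K^2/L$. Hence all but $d$ terms of a false statistic $T_{m'}$ have nonnegative mean. This holds for *every* observation, so the adversary gains nothing by choosing $m'$ afterwards. See Appendix B. ∎

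**Remark 10.** Fix a probe and $L$, and suppose $\log|\mathcal M|\le Rn$. Put $A=16LR/\gamma^L$, and take a prime $p$ between $An/\log n$ and $2An/\log n$ in Lemma 6. For large $n$ the hypothesis $d\le\gamma^LB/4$ holds. The tag then has length $O(n/\log n)$, and $\beta\le e^{-an/\log n}$ for a constant $a>0$. Thus the existence of a probe implies $c(W,U)=C_0$.

As a first application, we obtain an explicit form of the capacity theorem of [1], for any number of antennas and any noise law at the decoder.

**Corollary 11.** *Let $Y=HX+S+N$, where $H$ is a nonzero real matrix, $S$ is an unrestricted vector with idle value $0$, and $N$ is independent noise of any law. Let $V=X+G$, with independent $G\sim\mathcal N(0,\sigma^2I)$ and $\sigma>0$. Then there is a probe whose input distributions have finite power. Hence authentication costs no rate under an average power constraint.*

We now state the main result.

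**Theorem 12.** *Let $W$ be a finite channel.*

1. *If $W_{x'}\notin\mathcal A_x$ for some inputs $x,x'$, possibly equal, then*
$$c(W,U)=C_0\quad\text{for every noisy observer }U.$$
*One sequence of codes achieves this for all noisy observers.*
2. *If $W_{x'}\in\operatorname{relint}\mathcal A_x$ for all $x,x'$, then $c(W,U)=0$ whenever $e(U)$ is small enough.*
3. *For given alphabets, the channels covered by neither case have Lebesgue measure zero.*

*Proof sketch.* If some $W_{x'}$ lies outside some $\mathcal R_x$, a separating hyperplane gives a probe. Otherwise the hypothesis of part 1 makes some $W_x$ a vertex of $\mathcal R_x$ that only the idle state reaches. Let $P_0$ send $x$ except on rare occasions, too rare for the adversary to locate. Acting then moves the output law away from $W_x$, and so does staying idle. In part 2, a clear observer can undo its own noise in distribution and overwrite the channel. See Appendix C. ∎

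**Remark 13.** Part 1 covers every channel with $W_{x'}\notin\mathcal R_x$ for some $x,x'$. These are the channels called not $I$-overwritable in [4]. It also covers $Y=X+S+N$ over any finite abelian group. To see this, delete the active states that duplicate the idle state. The remaining $W_{x,s}$ differ from $W_x$ and have the same Euclidean norm, so $W_x\notin\mathcal A_x$.

The next result applies to all finite channels, including those in parts 2 and 3.

**Definition 14.** A *test* for $(W,U)$ consists of an input distribution $P$, an input $x'$ and a function $f$ on $\mathcal Y$ such that
$$\sum_v\max_s\sum_xP(x)U(v|x)\,W_{x,s}f\ <\ W_{x'}f.$$

A test is a hyperplane witnessing that $W$ is not $U$-distribution overwritable in the sense of [3], [4]. It guarantees positive capacity. It does not guarantee capacity $C_0$, but a test against a somewhat clearer observer does. For $0<\eta<1$, let $U_\eta$ report the input with probability $1-\eta$ and a uniform element of $\mathcal X$ otherwise.

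**Theorem 15.** *If $(W,U_\eta)$ has a test, then $c(W,U)=C_0$ for every $\eta^{-1/2}$-noisy observer $U$.*

*Proof sketch.* A probe must work for each observation, while a test works only on average. If no probe existed, the minimax theorem would give an attack defeating the test, and $U_\eta$ is clear enough to carry it out. See Appendix C. ∎

**Remark 16.** This settles every deterministic channel $y=F(x,s)$ against every noisy observer. Suppose that for each $x'$ some state $s$ has $F(x,s)=F(x',\emptyset)$ for all $x$. Then the adversary can substitute any codeword, and $c=0$. Otherwise take an $x'$ with no such state. The uniform $P$ and the indicator $f$ of $F(x',\emptyset)$ form a test for every $U_\eta$, so $c=C_0$.

We next show that the hypotheses on the observer are needed.

**Theorem 17.**

1. *For every observer $U$ that is not noisy, there is a channel $W$ satisfying the hypothesis of Theorem 12(1) with $0<c(W,U)<C_0$.*
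2. *Let $U$ be the binary symmetric channel with crossover probability $1/5$. There is a channel $W$ such that $(W,U)$ has a test and $0<c(W,U)<C_0$.*

*Proof sketch.* The output has a protected part and a part that can be overwritten. The adversary arranges that the protected part depends on the input only through a sequence $\mathbf Z$ that the adversary knows. It draws a new message and codeword from their conditional law given $\mathbf Z$, and overwrites the rest of the output to match. The decoder sees a legitimate transmission of the new message. The rate is therefore at most the capacity of the channel from $X$ to $Z$. See Appendix D. ∎

Finally we turn from detection to correction. Let $\overline C$ be the least Shannon capacity of a channel $\overline W$ whose rows satisfy $\overline W_x\in\mathcal R_x$.

**Theorem 18.** *Let $W$ be a finite channel.*

1. *If $\mathcal R_x\cap\mathcal R_{x'}$ is empty for some $x,x'$, then*
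$$c_{\rm jam}(W,U)=c_{\rm list}(W,U)\ge\overline C\quad\text{for every noisy observer }U.$$
*Moreover, $c_{\rm jam}(W,U)\to\overline C$ as $e(U)\to0$ through noisy observers.*
2. *If $\operatorname{relint}\mathcal R_x$ meets $\operatorname{relint}\mathcal R_{x'}$ for all $x,x'$, then $c_{\rm jam}(W,U)=0$ whenever $e(U)$ is small enough.*
3. *For given alphabets, the channels covered by neither case have Lebesgue measure zero.*

*Proof sketch.* The hypothesis of part 1 gives a robust probe, so the tag picks the true message out of any subexponential list. List codes achieve $\overline C$ even against a perfect observer [11]. Part 2 is a symmetrization argument. See Appendix E. ∎

The hypothesis of part 1 is the Kiefer–Wolfowitz condition [12] for positive capacity against a jammer who knows the codeword. So whenever communication against such a jammer is possible at all, any noise in its observation makes the list-decoding rate achievable with unique decoding and no key.

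## IV. Discussion & Future Directions

### A. Practical implementation

The tag needs neither the random overlay code nor the random decimation of messages used in [1], and it leaves the original encoder and decoder unchanged. Its constants are poor, since $\gamma^{-L}$ grows exponentially with $K^2/\gamma^2$. We do not know whether tags of length $o(n/\log n)$ exist for all channels in Theorem 12(1).

### B. The excluded channels

Theorem 12 leaves out channels for which every idle output law lies in every $\mathcal A_x$, and at least one lies on a relative boundary. Theorem 15 handles some of these, and it may also be applied to several channel uses at a time. It remains open whether positive capacity against every noisy observer always implies capacity $C_0$ against every noisy observer.

### C. A fixed observer

We do not give a formula for $c(W,U)$ for every pair $(W,U)$. By Theorem 17, such a formula must take values other than $0$ and $C_0$. Lemma 23 identifies one source of these values, and it would be useful to know whether there are others.

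## V. Conclusion

The Gaussian phenomenon of [1] holds far beyond additive channels. For almost every finite channel, the position of the idle output laws relative to the polytopes $\mathcal A_x$ decides whether any observation noise makes authentication free. Positivity of the capacity alone does not decide the rate. The same construction removes the gap between list decoding and unique decoding for every noisy jammer on a channel that meets the Kiefer–Wolfowitz condition.

## Appendix A: Lemma 6

As in the designs of [13], we use the fact that graphs of low-degree polynomials have small intersections.

**Code Construction 19.** Let $\Omega=\{0,\dots,L-1\}\times\mathbb F_p$ and $B=\lfloor p/L\rfloor$. For $a,b,c\in\mathbb F_p$, define the curve
$$\Gamma[a,b,c]=\{(i,\ a+bi+ci^2):0\le i<L\}.$$
Using base-$p$ digits as coefficients, assign to the messages distinct polynomials $h_m$ over $\mathbb F_p$ of degree less than $D=\lceil\log|\mathcal M|/\log p\rceil$. For $b=1,\dots,B$ in turn, set
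$$\Gamma_b(m)=\Gamma[a,b,h_m(b)],$$
where $a\in\{0,\dots,p-1\}$ is the least value for which this curve avoids $\Gamma_1(m),\dots,\Gamma_{b-1}(m)$.

*Proof of Lemma 6.* For fixed $b$ and $c$, the $p$ curves $\Gamma[a,b,c]$ are disjoint. The earlier blocks contain $(b-1)L<p$ points, so a suitable $a$ exists. The construction takes polynomial time.

Curves with different coefficient triples share at most two points. Thus $\Gamma_b(m')$ can meet $\Gamma_{b'}(m)$ in three or more points only if $b=b'$ and $h_m(b)=h_{m'}(b)$. For $m\ne m'$, the last equation holds for at most $D-1\le\log|\mathcal M|/\log p$ values of $b$. ∎

## Appendix B: Theorem 9 and Corollary 11

We use McDiarmid's inequality [14]. Let $T$ be a function of independent variables, and suppose that changing the $j$th variable changes $T$ by at most $c_j$. Then each of $\Pr(T\ge\mathbb ET+t)$ and $\Pr(T\le\mathbb ET-t)$ is at most $\exp(-2t^2/\sum_jc_j^2)$. For sums this is Hoeffding's inequality.

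### A. Proof of Theorem 9

Fix the message $m$ and an attack. Partition $\Omega$ into *groups*: the blocks of $m$, and the single coordinates outside these blocks.

*(Conditioning.)* Condition on the whole observation $\mathbf V=\mathbf v$. This fixes the states $\mathbf s$. Before conditioning, the marks, inputs and observations of different groups are independent. They are also independent of the inputs and observations belonging to $\mathcal H$. Since $W$ is memoryless, the following are therefore conditionally independent: the outputs of each group, and the outputs read by the decoder of $\mathcal H$.

Let $\Gamma$ be a block of $m$, with mark $J$. Bayes' rule and property 3 of the probe give
$$\Pr(J=i\mid\mathbf v)=\frac{\ell(v_i)}{\sum_{j\in\Gamma}\ell(v_j)}\le\frac{K^2}{L}.\tag{1}$$
Given $J$ as well, the outputs in $\Gamma$ are independent. The mean of $g(Y_i)$ is then $g_0(v_i,s_i)$ for $i\ne J$, and $g_1(v_i,s_i)$ for $i=J$.

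*(A false message fails.)* Let $\mathcal I\subseteq\Gamma$ have one or two elements, and put $q=\Pr(J\in\mathcal I\mid\mathbf v)$. By (1), $q\le2K^2/L\le\gamma^2/2$. Property 1 and $|g|\le1$ give
$$\mathbb E\Big[\prod_{i\in\mathcal I}g(Y_i)\ \Big|\ \mathbf v\Big]\ge(1-q)\gamma^2-q\ge\gamma^2-2q\ge0.\tag{2}$$
For a group consisting of a single coordinate $i$, the conditional mean of $g(Y_i)$ is at least $\gamma$.

Now let $m'\ne m$. All but at most $d$ blocks of $m'$ meet each group in at most two points. For such a block, the conditional mean of the product of $g$ factors over the groups, and every factor is nonnegative. Each remaining block has product at least $-1$. Hence
$$\mathbb E[T_{m'}\mid\mathbf v]\ge-d/B\ge-\gamma^L/4.$$

Let $n_j$ be the number of blocks of $m'$ that meet group $j$. These blocks are disjoint, so $n_j\le L$ and $\sum_jn_j\le LB$. Changing the outputs of group $j$ changes $T_{m'}$ by at most $c_j=2n_j/B$, and $\sum_jc_j^2\le4L^2/B$. McDiarmid's inequality with $t=\gamma^L/4$ gives
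$$\Pr(T_{m'}\le-\gamma^L/2\mid\mathbf v)\le\beta\qquad\text{for all }\mathbf v\text{ and all }m'\ne m.\tag{3}$$

Given $\mathbf v$, the list is independent of the tag outputs. So (3) shows that some false listed message passes with probability at most $\Lambda\beta$. This proves the bound on $\alpha_{\mathcal J}$.

*(The true message passes.)* Suppose all states are idle, and remove the conditioning on $\mathbf v$. Given the marks, the tag outputs are independent. Each block of $m$ has one factor of mean at most $-\gamma$, and $L-1$ factors of mean at least $\gamma$. Its product therefore has mean at most $-\gamma^L$. Hoeffding's inequality gives
$$\Pr(T_m>-\gamma^L/2)\le\exp(-\gamma^{2L}B/8)\le\beta.\tag{4}$$
If the probe is robust, the same argument applies under any attack, conditionally on $\mathbf v$ and the marks.

The new decoder outputs $m$ unless $m$ is not listed, $m$ fails, or a false listed message passes. Adding the three probabilities proves both remaining bounds. ∎

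### B. Proof of Corollary 11

Choose $\omega$ with $H^{\mathsf T}\omega\ne0$, small enough that $\mathbb Ee^{\mathrm i\omega\cdot N}=\phi e^{\mathrm i\vartheta}$ with $\phi>0$. Put $f(y)=\cos(\omega\cdot y-\vartheta)$ and $P_0=\mathcal N(0,I)$.

Under $P_0$, the law of $X$ given $V=v$ is Gaussian with covariance $\tau I$, where $\tau=\sigma^2/(1+\sigma^2)$. For every $v$ and $s$, the conditional mean of $f(Y)$ is therefore at most $\phi\kappa$, where
$$\kappa=\exp(-\tau|H^{\mathsf T}\omega|^2/2)<1.$$

Let $P_1=\frac{1+\kappa}2\delta_0+\frac{1-\kappa}2P_0$. In the idle state, $f(Y)$ has mean $\phi$ under $\delta_0$ and positive mean under $P_0$. Its mean under $P_1$ is thus at least $\phi(1+\kappa)/2$. It follows that
$$g=\tfrac12\big(\phi(1+3\kappa)/4-f\big)$$
satisfies properties 1 and 2 with $\gamma=\phi(1-\kappa)/8$.

If $X$ has dimension $t$, then $(1-\kappa)/2\le\ell\le(1+\sigma^{-2})^{t/2}$, which gives property 3. By Remark 10, the tag adds $o(n)$ symbols and $o(n)$ expected energy. ∎

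## Appendix C: Theorems 12 and 15

We begin with two lemmas. Observations of probability zero are ignored throughout.

**Lemma 20.** *Let $U$ be $K$-noisy. Suppose $W_{x'}f=0$, and suppose that for $X\sim P_0$ we have $\mathbb E[W_{X,s}f\mid V=v]\ge\theta>0$ for all $v,s$. Then $(P_0,\delta_{x'},g)$ is a $(\gamma,K)$-probe, where*
$$g=\frac{f-\theta/2}{\|f\|+\theta},\qquad\gamma=\frac{\theta}{2(\|f\|+\theta)}.$$

*Proof.* Properties 1 and 2 follow by substitution. Also $\ell(v)=U(v|x')/\sum_xP_0(x)U(v|x)$ lies in $[1/K,K]$. ∎

**Lemma 21.** *Let $\Psi(s|x)$ be a channel with all entries positive. If $e(U)$ is small enough, the adversary can generate from $V$ a state whose law given $X=x$ is $\Psi(\cdot|x)$, for every $x$.*

*Proof.* Let $D$ be the transition matrix from $X$ to the best guess $\hat x(V)$. As $e(U)\to0$, $D$ tends to the identity, so $D^{-1}\Psi$ eventually exists and has positive entries. Its rows sum to one. The adversary applies this channel to $\hat x(V)$. ∎

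### A. Proof of Theorem 12

*(Part 1: probes.)* The upper bound $c\le C_0$ is Shannon's converse, so assume $C_0>0$. For each $K$, we find one probe that works for all $K$-noisy observers.

Suppose first that $W_{x'}\notin\mathcal R_x$ for some $x,x'$. By separation there is an $f$ with $W_{x'}f=0$ and $W_{x,s}f\ge1$ for all $s$. Apply Lemma 20 with $P_0=\delta_x$.

Suppose instead that every $W_{x'}$ lies in every $\mathcal R_x$. Take $x$ as in the hypothesis. Then $\mathcal A_x\ne\mathcal R_x$, so $W_x\notin\mathcal A_x$. Choose $f$ with
$$W_xf=0,\qquad W_{x,s}f\ge1\quad\text{for all active }s.$$
Since $C_0>0$, some $x_1$ has $W_{x_1}\ne W_x$. This law lies in $\mathcal R_x$, so it is a mixture of the $W_{x,s}$ with positive weight on active states. Hence $\mu=W_{x_1}f>0$.

Put $\zeta=1/(2K(1+\|f\|))$ and $P_0=(1-\zeta)\delta_x+\zeta\delta_{x_1}$. For a $K$-noisy observer and any $v$, the posterior probability $\pi$ of $x_1$ lies in $[\zeta/K,\zeta K]$. In the idle state, the conditional mean of $f$ is $\pi\mu\ge\zeta\mu/K$. In an active state, it is at least $1-\pi-\pi\|f\|\ge1/2$. Apply Lemma 20 with $x$ in the role of $x'$ and $\theta=\min(\zeta\mu/K,1/2)$.

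*(Part 1: one code for all observers.)* Let $\gamma(K)$ be the margin of the probe just found, and let $L(K)=\lceil4K^2/\gamma(K)^2\rceil$. Let $K_n\to\infty$ so slowly that $\gamma=\gamma(K_n)$ and $L=L(K_n)$ satisfy
$$L\gamma^{-2L}\le(\log n)^{1/4}$$
for large $n$. Take a prime $p$ between $n/\sqrt{\log n}$ and $2n/\sqrt{\log n}$. Apply Lemma 6 and Code Modification 8 to a capacity-achieving sequence of codes for the idle channel.

The tag has length $Lp=o(n)$. We have $d=O(n/\log n)$, while $\gamma^LB/4\ge n/(8(\log n)^{3/4})$. Theorem 9 therefore applies for large $n$, with
$$\beta\le\exp\big(-n/(64(\log n)^{5/4})\big).$$
Every noisy observer is $K_n$-noisy for large $n$, which proves part 1.

*(Part 2.)* A point in the relative interior of the convex hull of finitely many points is a mixture of them with all weights positive. So for each $x'$ there is a positive channel $\Psi_{x'}$ into the active states with
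$$\sum_s\Psi_{x'}(s|x)W_{x,s}=W_{x'}\quad\text{for all }x.$$
For small $e(U)$, Lemma 21 lets the adversary realize every $\Psi_{x'}$. Thus $W$ is $U$-overwritable in the sense of [4].

The adversary encodes an independent uniform message $\tilde M$ as $\tilde{\mathbf X}$, and realizes $\Psi_{\tilde X_i}$ at coordinate $i$. The output is distributed as an undisturbed transmission of $\tilde M$. Hence $\alpha\ge1-\varepsilon-1/|\mathcal M|$.

*(Part 3.)* In the remaining case, some $W_{x'}$ lies on the relative boundary of some $\mathcal A_x$. Fix the active rows of $W$. These boundaries are then fixed null subsets of the probability simplex, and Fubini's theorem completes the proof. ∎

### B. Proof of Theorem 15

Let $(P,x',f)$ be the test. Put $K=\eta^{-1/2}$ and $\varphi(x,s)=W_{x'}f-W_{x,s}f$. The test says that every channel $Q(s|v)$ satisfies
$$\sum_{x,v,s}P(x)U_\eta(v|x)Q(s|v)\varphi(x,s)>0.\tag{5}$$
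Define
$$\theta=\max_{P_0}\ \min_{u\in\{1,K\}^{\mathcal X},\ s\in\mathcal S}\ \sum_xP_0(x)u(x)\varphi(x,s).$$

Suppose $\theta\le0$. By the minimax theorem, there is a random pair $(u,S)$ with $\mathbb E[u(x)\varphi(x,S)]\le0$ for every $x$. Set
$$\Psi(s|x)=\frac{\mathbb E[u(x)\mathbf 1\{S=s\}]}{\mathbb E\,u(x)}.$$
Then $\sum_s\Psi(s|x)\varphi(x,s)\le0$ for every $x$, and $\Psi(s|x)\le K^2\Psi(s|\tilde x)$ for all $s,x,\tilde x$.

Let $\overline\Psi$ be the average of the rows of $\Psi$. Since $\eta K^2=1$,
$$Q(s|v)=\frac{\Psi(s|v)-\eta\overline\Psi(s)}{1-\eta}$$
is a channel. It satisfies $\sum_vU_\eta(v|x)Q(s|v)=\Psi(s|x)$, which contradicts (5). Hence $\theta>0$.

Let $P_0$ attain $\theta$. By linearity, $\sum_xP_0(x)u(x)\varphi(x,s)\ge\theta$ for every $u\in[1,K]^{\mathcal X}$ and every $s$. For a $K$-noisy $U$ and an observation $v$, take $u(x)=U(v|x)/\min_{\tilde x}U(v|\tilde x)$. Then
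$$\mathbb E[\varphi(X,s)\mid V=v]=\frac{\sum_xP_0(x)u(x)\varphi(x,s)}{\sum_xP_0(x)u(x)}\ge\frac\theta K.$$
Lemma 20, applied to the function $W_{x'}f-f$, gives a probe. Remark 10 finishes the proof. ∎

## Appendix D: Theorem 17

The first lemma is the positivity result of [3], [4]. We include a proof because our adversary knows the message.

**Lemma 22.** *If $(W,U)$ has a test, then $c(W,U)>0$.*

*Proof.* Rescale $f$ to take values in $[0,1]$. For $X\sim P$, put $h(v)=\max_s\mathbb E[W_{X,s}f\mid V=v]$, and let $4\theta=W_{x'}f-\mathbb Eh(V)>0$.

Fix an integer $q>1/\theta$. The Gilbert–Varshamov bound gives exponentially many $q$-ary words of length $w$, any two of which agree in at most $\theta w$ places. Their graphs are $w$-element subsets $\mathcal I_m$ of a set of $qw$ coordinates. To send $m$, use $x'$ on $\mathcal I_m$ and independent symbols from $P$ elsewhere. The decoder outputs $m'$ if it is the only message for which the average of $f(Y_i)$ over $\mathcal I_{m'}$ is at least $W_{x'}f-\theta$. Otherwise it outputs $!$.

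With no attack, $m$ meets this threshold except with probability $e^{-2\theta^2w}$. Now take any attack and $m'\ne m$, and let $\mathcal I=\mathcal I_{m'}\setminus\mathcal I_m$. Apply Hoeffding's inequality first conditionally on $\mathbf V$, and then to $\mathbf V$. Except with probability $2e^{-\theta^2w/2}$,
$$\sum_{i\in\mathcal I}f(Y_i)\le\sum_{i\in\mathcal I}h(V_i)+\frac{\theta w}2\le w\,\mathbb Eh(V)+\theta w.$$
The other coordinates of $\mathcal I_{m'}$ add at most $\theta w$, so $m'$ misses the threshold. Keep $e^{rw}$ messages, with $r>0$ small, and take a union bound. ∎

Call a channel *split* if its output is a pair $(Y',Y'')$ of the following form. In the idle state, $Y'\sim W'_{x,\emptyset}$ and $Y''=x$. An active state is a pair $(t,\tilde x)$ consisting of a mode and an input, and it gives $Y'\sim W'_{x,t}$ and $Y''=\tilde x$. A split channel has $C_0=\log|\mathcal X|$.

**Lemma 23.** *Let $W$ be split. Suppose the adversary can generate from $V$ a mode and a variable $Z$ such that*

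1. *$Y'$ has the idle law $W'_{x,\emptyset}$ given $X=x$, for every $x$;*
2. *the law of $Y'$ given $X=x$ and $Z=z$ does not depend on $x$.*

*Then $c(W,U)$ is at most the Shannon capacity $C_Z$ of the channel from $X$ to $Z$.*

*Proof.* Take any code of length $n$, and let $M$ be uniform. The adversary generates the modes and $\mathbf Z$ coordinate by coordinate. With fresh randomness, it then draws $(\tilde M,\tilde{\mathbf X})$ from the conditional law of $(M,\mathbf X)$ given $\mathbf Z$. It sets $\mathbf Y''=\tilde{\mathbf X}$.

By condition 2, $(M,\mathbf X)$ and $\mathbf Y'$ are independent given $\mathbf Z$. By construction, so are $(\tilde M,\tilde{\mathbf X})$ and $\mathbf Y'$. Hence $(\tilde M,\tilde{\mathbf X},\mathbf Y')$ has the same law as $(M,\mathbf X,\mathbf Y')$. By condition 1, this is the law of an undisturbed transmission.

The decoder therefore outputs $\tilde M$ with probability at least $1-\varepsilon$. It follows that $\Pr(\tilde M\ne M)\le\alpha+\varepsilon$. Since $\tilde M$ is generated from $\mathbf Z$, Fano's inequality gives
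$$(1-\alpha-\varepsilon)\log|\mathcal M|\le I(M;\mathbf Z)+\log2\le nC_Z+\log2.\qquad∎$$

### A. Proof of Theorem 17

Both examples are split channels with $Y'\in\{0,1\}$.

*(Part 1.)* Since $U$ is not noisy, there are $v^*,x_0,x_1$ with $U(v^*|x_0)=0<U(v^*|x_1)$. In the idle state, let $\Pr(Y'=1\mid x)=U(v^*|x)/4$. There are two modes. The mode *block* gives $Y'=0$. The mode *pass* gives $Y'=1$ if $U(v^*|x)>0$, and $Y'=0$ otherwise.

Input $x_0$ gives $Y'=0$ in every state. Hence $W_{x_1}\notin\mathcal R_{x_0}$, and $(\delta_{x_0},x_1,f)$ is a test for $f(y',y'')=y'$. Lemma 22 gives $c>0$.

When $V=v^*$, let $Z=1$ with probability $1/4$. In all other cases let $Z=0$. The adversary passes if $Z=1$ and blocks otherwise. Then $Y'=Z$, and both conditions of Lemma 23 hold. Since $\Pr(Z=1)\le1/4$ for every input law, $C_Z$ is at most the binary entropy of $1/4$. Thus $c\le C_Z<\log2\le C_0$.

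*(Part 2.)* Let $\mathcal X=\{0,1\}$, and let $\Pr(Y'=1\mid x,t)=\frac12+\frac{\varphi(x,t)}{400}$ with $\varphi$ as in the table. The last two rows are computed for uniform $X$.

| | idle | mode 1 | mode 2 | mode 3 |
|---|---|---|---|---|
| $\varphi(0,t)$ | 8 | 3 | 37 | 0 |
| $\varphi(1,t)$ | 17 | 28 | −108 | 0 |
| $\mathbb E[\varphi(X,t)\mid V=0]$ | 9.8 | 8 | 8 | 0 |
| $\mathbb E[\varphi(X,t)\mid V=1]$ | 15.2 | 23 | −79 | 0 |

Take $P$ uniform, $x'=1$ and $f=400(y'-\frac12)$. Since $(9.8+23)/2=16.4<17$, this is a test. Lemma 22 gives $c>0$.

Now let the adversary use mode 1 when $V=1$. When $V=0$, it uses mode 2 with probability $1/4$ and mode 3 otherwise. Put $Z=1$ for modes 1 and 2, and $Z=0$ for mode 3.

Modes 1 and 2 have probabilities $(\frac15,\frac15)$ when $x=0$, and $(\frac45,\frac1{20})$ when $x=1$. Given $Z=1$, the means of $\varphi$ for the two inputs are therefore
$$\frac{3+37}{2}=20\qquad\text{and}\qquad\frac{16\cdot28-108}{17}=20.$$
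Given $Z=0$, both means are $0$. This is condition 2 of Lemma 23.

The overall means are $\frac25\cdot20=8$ and $\frac{17}{20}\cdot20=17$, which is condition 1. Since $Z$ is generated from $V$, $C_Z$ is at most the capacity of $U$. Thus $c$ is less than $0.28$ bits, while $C_0$ is one bit. ∎

## Appendix E: Theorem 18

We need Ahlswede's list-decoding theorem [11], and recall its short proof.

**Lemma 24.** *For every $R<\overline C$ there are a constant $\Lambda$ and deterministic codes of rate at least $R$, with lists of size at most $\Lambda$, whose error probability tends to zero uniformly over messages and state sequences.*

*Proof.* By the minimax theorem, some input law $P$ has $I(P,\overline W)\ge\overline C$ for every $\overline W$ with rows $\overline W_x\in\mathcal R_x$. Choose $\delta>0$ with $R+2\delta<\overline C$. Draw $\lceil e^{nR}\rceil$ codewords independently and uniformly from a type class, with types $P_n\to P$. List those whose empirical mutual information with $\mathbf y$ is at least $R+\delta$.

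For fixed $\mathbf y$, the method of types shows that each codeword is listed with probability at most $e^{-n(R+\delta)+o(n)}$. More than $\Lambda$ are listed with probability at most $e^{-n\delta\Lambda+o(n)}$. For $\Lambda>\delta^{-1}\log|\mathcal Y|$, a union bound over $\mathbf y$ gives a code whose lists all have size at most $\Lambda$.

For any codeword and state sequence, the expected joint type of input and output is $P_n\times\overline W$, for some $\overline W$ with rows in the $\mathcal R_x$. By Hoeffding's inequality, the joint type is within $n^{-1/3}$ of its expectation with probability tending to one uniformly. Mutual information is uniformly continuous, so for large $n$ the codeword is then listed. ∎

### A. Proof of Theorem 18

*(Part 1.)* By separation, there are $g:\mathcal Y\to[-1,1]$ and $\gamma>0$ with $W_{x,s}g\ge\gamma$ and $W_{x',s}g\le-\gamma$ for all $s$. For a $K$-noisy observer, $(\delta_x,\delta_{x'},g)$ is a robust $(\gamma,K)$-probe.

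Take list codes of rate $R$ with $\varepsilon^*\to0$ and $\Lambda_n=e^{o(n)}$. Choose primes $p_n=o(n)$ with
$$p_n/\max(n/\log n,\ \log\Lambda_n)\to\infty.$$
Lemma 6 and Theorem 9 apply for large $n$. The tag has length $o(n)$, and $(\Lambda_n+1)\beta\to0$. Thus $c_{\rm jam}\ge c_{\rm list}$. The reverse inequality is immediate, and Lemma 24 gives $c_{\rm list}\ge\overline C$.

For the limit, let $\overline W_x=\sum_s\Psi(s|x)W_{x,s}$ attain $\overline C$. The jammer draws each $S_i$ independently from $\Psi(\cdot|\hat x(V_i))$. This produces a memoryless channel whose rows are within $e(U)$ of those of $\overline W$ in total variation. Shannon's converse and the continuity of capacity give $c_{\rm jam}\le\overline C+o(1)$ as $e(U)\to0$.

*(Part 2.)* Choose $Q_{x,\tilde x}=Q_{\tilde x,x}$ in $\operatorname{relint}\mathcal R_x\cap\operatorname{relint}\mathcal R_{\tilde x}$. Write
$$Q_{x,\tilde x}=\sum_s\Psi_{\tilde x}(s|x)W_{x,s}$$
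with all weights positive. For small $e(U)$, Lemma 21 lets the jammer realize every $\Psi_{\tilde x}$.

Let $M$ be uniform. The jammer encodes an independent uniform message $\tilde M$ as $\tilde{\mathbf X}$, and realizes $\Psi_{\tilde X_i}$ at coordinate $i$. The output law $\prod_iQ_{X_i,\tilde X_i}$ is symmetric in the two codewords. The decoder thus outputs $M$ and $\tilde M$ with equal probability, and this probability is at most $(1+1/|\mathcal M|)/2$. Hence $c_{\rm jam}=0$.

*(Part 3.)* In the remaining case, there are $x\ne x'$ such that $\mathcal R_x$ and $\mathcal R_{x'}$ meet but their relative interiors do not. The relative interior of a difference of convex sets is the difference of their relative interiors. So $0$ lies on the relative boundary of $\mathcal R_x-\mathcal R_{x'}$.

Fix the rows $W_{x,s}$ and the differences $W_{x',s}-W_{x'}$. Then $W_{x'}$ must lie on the relative boundary of a fixed polytope, which is a null set. Fubini's theorem completes the proof. ∎
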